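\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\clip}{clip}

\title{The random plane method: removing the ray effect\\ in three dimensions at nearly linear cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Discrete ordinate methods for radiative transfer, deterministic or random, control the ray effect by using more ordinates, and every ordinate costs a sweep through the spatial mesh. We show that this price can be avoided. The Random Plane Method (RPM) samples whole great circles of directions, solves the resulting planar problems hierarchically, and averages them over several spatial resolutions. In three dimensions, with anisotropic scattering and with cross-sections and sources that are merely bounded and measurable, RPM computes the density with root mean square $L^2$ error $N^{-1}$ in $N^3$ operations, up to logarithmic factors. For piecewise smooth data the error is $N^{-3/2}$. Matching lower bounds hold for all randomized algorithms that use point values of the data. Thus the velocity variable costs only logarithmic factors. The key estimate is that the angular flux, measured in $L^2_xH^{-1/2}_u$, depends on the cross-section and the source in an almost Lipschitz way with respect to the $H^{-1}$ norm.
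\end{abstract}

\section{Introduction}

The steady Radiative Transfer Equation (RTE) describes photons or neutrons in an absorbing and scattering medium $\Omega\subset\R^3$. The angular flux $\psi(x,u)$ at position $x$ and in direction $u$ on the unit sphere $S$ satisfies
\begin{equation}\label{eq:rte}
u\cdot\nabla\psi(x,u)+\sigma_T(x)\psi(x,u)=\sigma_S(x)\fint_S P(u',u)\psi(x,u')\,du'+q(x,u),
\end{equation}
together with an inflow boundary condition. Here $\sigma_T$ and $\sigma_S$ are the total and scattering cross-sections, $P$ is the phase function, $q$ is the source, and $\fint$ denotes an average. The quantity usually wanted is the density $\phi(x)=\fint_S\psi(x,u)\,du$, which depends on only three of the five variables.

The Discrete Ordinates Method (DOM) replaces $S$ by $n$ directions. On a mesh of $N^3$ cells, one source iteration then takes $n$ transport sweeps, and so at least $nN^3$ operations. For discontinuous data the computed density oscillates across the chosen directions. This is the ray effect \cite{Lathrop68}. The error estimates available for nonsmooth solutions are algebraic in $n$ \cite{JP,Asadzadeh}, so they require $n$ to grow like a power of $N$. Known remedies include modified sources \cite{Lathrop71} and rotated quadratures \cite{Tencer,CFKK}.

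Li, Tang and Yang \cite{LTY1} asked whether macroscopic quantities can be made more accurate without paying for more ordinates. They proposed the Random Ordinate Method (ROM), which averages DOM solutions over randomly drawn ordinates. In \cite{LTY2} they proved, up to logarithms, that ROM has error of order $3/2$ and bias of order $3$ in slab geometry, with isotropic scattering and an angular cutoff. There is no ray effect in a slab, and they identified a rigorous result in higher dimensions as the main open problem. Fu, Li and Tang \cite{FLT} randomized the source iteration, and proved that their method is unbiased with respect to the source iteration for DOM and has bounded variance. In both methods the number of sweeps is still a power of the reciprocal of the tolerance.

Other work aims at a cost proportional to the number of spatial unknowns. Sparse tensor methods \cite{WHS,GS} reach this goal, up to logarithms, when $\psi$ has mixed derivatives in space and angle. That assumption is not available for discontinuous data. Fast solvers for the integral form of the RTE \cite{RZZ,FAY} use translation invariance or low rank approximation of the attenuation kernel, neither of which is guaranteed in a rough medium. Radiance cascades \cite{OS} trade spatial against angular resolution. Their holographic version \cite{FSM} treats an arbitrary planar medium of $N^2$ pixels in $O(N^2\log N)$ operations, with accuracy assessed by experiment. In three dimensions it needs $N^4$ memory, which its authors list as a limitation. To our knowledge, no method has been proved to reach the spatial resolution limit at nearly linear cost in discontinuous three-dimensional media.

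In this work we construct such a method. The idea is to sample a great circle $S\cap\xi^\perp$, with $\xi$ uniform on $S$, instead of an ordinate. To see the gain, take $\sigma_T=1$ and $\sigma_S=0$ on $\R^3$. The exact density, one ordinate $u$, and one circle act on an isotropic source by the Fourier multipliers
\[
\frac{\arctan|k|}{|k|},\qquad \frac1{1+iu\cdot k},\qquad \frac1{\sqrt{1+|\xi\times k|^2}}.
\]
The last two are unbiased estimators of the first. At high frequency the relative variance of an ordinate is of order $|k|$, which is the ray effect seen in Fourier space. The relative variance of a circle is only of order $\log|k|$. Moreover, a circle is hardly more expensive than an ordinate. Its particles stay in the planes normal to $\xi$, and each of these $O(N)$ planar problems can be solved in nearly $N^2$ operations. The difficulty is to prove such a variance bound, and to control the coarsening of the medium, when $\sigma_T$ has no regularity.

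The main contributions are the following.
\begin{itemize}
\item For bounded measurable data, RPM reaches accuracy $\varepsilon$ in $\varepsilon^{-3}$ operations. For bounded data of bounded variation it needs $\varepsilon^{-2}$ operations. These bounds hold up to logarithms, include all arithmetic, and allow voids and anisotropic scattering (Theorem \ref{thm:main}).
\item These exponents, and the intermediate ones, cannot be improved by any randomized algorithm that uses point values of the data (Theorem \ref{thm:lower}).
\item The transport operator is almost Lipschitz with respect to the $H^{-1}$ norm of a bounded cross-section (Theorem \ref{thm:stab}). This estimate controls the angular variance and the spatial discretization at the same time.
\end{itemize}
Two algorithmic ingredients come from earlier work. The multilevel averaging is that of Heinrich \cite{Heinrich} and Giles \cite{Giles}. The planar solver is a high order version of the ray merging in \cite{Brady,GD,FSM}, with Chebyshev interpolation as in butterfly algorithms \cite{CDY}.

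Section \ref{sec:model} describes the model and the method. Section \ref{sec:main} states the main result and deduces it from three estimates, which are proved in Section \ref{sec:est}. Section \ref{sec:disc} discusses the scope of the result. The lower bound is proved in Appendix \ref{app:lower}.

\section{The model and problem setup}\label{sec:model}

\subsection{The model and the classes of data}

We take $\Omega=(0,1)^3$ with zero inflow, and extend the data by zero outside $\Omega$. The norm of $L^2(\Omega)$ is $\|\cdot\|$, the ball $\{|x|<R\}$ is $B_R$, and $H^{-1}=H^{-1}(\R^3)$. Let $Y_0=1,Y_1,\dots$ be real spherical harmonics, orthonormal for $\fint_S$ and ordered by their degrees $d_k$. Let $\Pi_j$ replace a function by its averages over the dyadic cubes of side $2^{-j}$ in $\Omega$. For $0\le s\le1/2$ put
\[
|g|_{s,J}=\max_{0\le j\le J}2^{js}\|g-\Pi_jg\|.
\]
For a positive integer $K$, the class $\cD_s(K)$ consists of the following Borel data.
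\begin{enumerate}
\item[(i)] $0\le\sigma_S\le\sigma_T\le K$, and $q=\sum_{l<K}q_l(x)Y_l(u)$ with $|q_l|\le K$. We set $q_l=0$ for $l\ge K$.
\item[(ii)] $|g|_{s,J}\le K$ for all $J$ and all $g\in\{\sigma_T,\sigma_S,q_0,q_1,\dots\}$.
\item[(iii)] $P(u',u)=\sum_k\beta_kY_k(u')Y_k(u)\ge0$, with $\beta_0=1$ and $|\beta_k|\le Ke^{-d_k/K}$.
\end{enumerate}
For $s=0$, condition (ii) follows from (i), so no regularity is assumed. The case $s=1/2$ includes bounded functions of bounded variation, since the Poincar\'e inequality gives $\|g-\Pi_jg\|^2\le C2^{-j}\|g\|_\infty|g|_{BV}$. In particular it includes piecewise smooth media. Condition (iii) covers the isotropic, linearly anisotropic, Rayleigh and Henyey--Greenstein kernels. It makes $P$ a symmetric Markov kernel, so $|\beta_k|\le1$.

A convex subdomain of $\Omega$ is covered by surrounding it with void. Inflow data that are the trace of a function $\Psi$, smooth in $x$ and polynomial in $u$, are covered by solving for $\psi-\Psi$. Both reductions only change $K$.

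We count operations in the real number model. Arithmetic, comparisons, integer parts, elementary functions, memory access, a uniform random number, and the value of $\sigma_T$, $\sigma_S$ or $q_l$ at a point each cost one operation. The numbers $\beta_k$ are given.

The resolution is $N=2^J$. We write $A\lesssim B$ if $A\le CB$, and $A\lessapprox B$ if $A\le CJ^\gamma B$. Here $C$ depends only on $K$, and $\gamma$ is an absolute constant. Both may change from line to line.

\subsection{The transport operators}

For bounded Borel functions $\sigma\ge0$ and $f$ with compact support, define on all of $\R^3$
\begin{equation}\label{eq:A}
\cA^\sigma_uf(x)=\int_0^\infty\exp\Big(-\int_0^r\sigma(x-r'u)\,dr'\Big)f(x-ru)\,dr.
\end{equation}
For a weight $w$ on $S$ and a normal $\xi\in S$, let
\[
\cT_w(\sigma,f)=\fint_Sw(u)\cA_u^\sigma f\,du,\qquad
\cT^\xi_w(\sigma,f)=\fint_{S\cap\xi^\perp}w(u)\cA_u^\sigma f\,du.
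\]
If $\xi$ is uniform on $S$, rotation invariance gives $\E_\xi\cT_w^\xi=\cT_w$.

Put $\lambda=1-e^{-\sqrt3K}<1$ and $\|g\|_{\sigma_T}^2=\int_\Omega g^2\sigma_T\,dx$. Along a line, the operator $g\mapsto\cA_u^{\sigma_T}(\sigma_Tg)$ has the kernel $1_{r<t}\exp(-\int_r^t\sigma_T)$ with respect to $\sigma_T(r)\,dr$. The integral of this kernel in either variable is at most $\lambda$. Schur's test and $\sigma_S\le\sigma_T$ give
\begin{equation}\label{eq:contr}
\|\cA_u^{\sigma_T}(\sigma_Sg)\|_\infty\le\lambda\|g\|_\infty,\quad
\|\cA_u^{\sigma_T}(\sigma_Sg)\|_{\sigma_T}\le\lambda\|g\|_{\sigma_T},\quad
\|\cA_u^{\sigma_T}(\sigma_Sg)\|\lesssim\|g\|_{\sigma_T}.
\end{equation}
By the first bound, the integral form $\psi=\cA_u^{\sigma_T}(\sigma_SP\psi+q)$ of \eqref{eq:rte} has a unique bounded solution, given by the Neumann series. It satisfies $|\psi|\le\psi_{\max}$, where $\psi_{\max}$ depends only on $K$.

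\subsection{The random plane method}

Let $p=J^2$, and let $j_0$ be the least integer with $2^{j_0}\ge p+1$. We first define a random approximation $\widehat\cT_w(\sigma,f)$ of $\cT_w(\sigma,f)$ for functions $\sigma,f$ on $\Omega$.

\paragraph{Sampling and smoothing.} Choose independently one uniform point in each cube of side $2^{-J}$. For a function $g$, let $\tilde g$ be the piecewise constant function with the sampled values. For $j_0\le j\le J$ and $h=2^{-j}$, put
\[
Q_jg=k_h*\Pi_jg,
\]
where $k_h$ is the $(p+1)$-fold convolution power of the uniform density on $[-h/2,h/2]^3$. The function $Q_jg$ is a $C^p$ tensor product spline supported in $B_4$. It can be evaluated from $\Pi_jg$ in $O(p^3)$ operations. Placing each derivative on a different factor of $k_h$ gives
\begin{equation}\label{eq:spline}
|\partial^\alpha Q_jg|\le(2/h)^{|\alpha|}\|g\|_\infty,\qquad|\alpha|\le p.
\end{equation}

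\paragraph{Plane solves.} Given $\xi$, the deterministic solver of Section \ref{sec:solver} computes an approximation $\cS_j^\xi$ of $\cT^\xi_w(Q_j\tilde\sigma,Q_j\tilde f)$. On each dyadic cube of side $h/2$, the function $\cS_j^\xi$ is a polynomial of degree less than $p$ in each variable. We set $\cS^\xi_{j_0-1}=0$.

\paragraph{Multilevel average.} Draw independent uniform normals $\xi_{j,i}$, and put
\begin{equation}\label{eq:ml}
\widehat\cT_w(\sigma,f)=\sum_{j=j_0}^J\frac1{8^{J-j}}\sum_{i=1}^{8^{J-j}}\big(\cS_j^{\xi_{j,i}}-\cS_{j-1}^{\xi_{j,i}}\big).
\end{equation}
The result is stored as one piecewise polynomial per level. Note that the finest mesh is used for a single circle.

\paragraph{Source iteration.} Let $\Lambda=\{k:d_k\le2KJ\}$, and let $\clip$ be the projection of $\R$ onto $[-\psi_{\max},\psi_{\max}]$. Starting from $m^0=0$, and with fresh randomness in every call, define
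\begin{equation}\label{eq:si}
m_k^{i+1}=\clip\Big(\sum_{l\in\Lambda}\widehat\cT_{Y_kY_l}\big(\sigma_T,\ \beta_l\sigma_Sm_l^i+q_l\big)\Big),\qquad k\in\Lambda.
\end{equation}
The output of RPM is $\phi_N=m_0^{i_*+1}$, where $i_*$ is the least integer with $\lambda^{i_*}\le N^{-2}$. The method does not use the value of $s$.

\section{Main result and the proof}\label{sec:main}

\begin{theorem}[main result]\label{thm:main}
There is an absolute constant $\gamma$, and for every $K$ there are $C$ and $J_0$, such that the following holds for $N=2^J$ with $J\ge J_0$. For all $s\in[0,1/2]$ and all data in $\cD_s(K)$, RPM uses at most $CN^3(\log N)^\gamma$ operations, and
\begin{equation}\label{eq:main}
\big(\E\|\phi_N-\phi\|^2\big)^{1/2}\le CN^{-1-s}(\log N)^\gamma.
\end{equation}
The output can be evaluated at any point in at most $C(\log N)^\gamma$ operations.
\end{theorem}

The error in \eqref{eq:main} is measured against the exact density. It includes the sampling of the data, both discretizations, and the iteration. The same proof gives the same bound for every angular moment $m_k^{i_*+1}$ with $k\in\Lambda$, and in particular for the current.

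\begin{theorem}[optimality]\label{thm:lower}
Fix $\sigma_T,\sigma_S,P$ as in $\cD_s(K)$. Consider any randomized algorithm that evaluates the source at no more than $n\ge1$ adaptively chosen points and returns $\hat\phi\in L^2(\Omega)$. There is an isotropic source, admissible in $\cD_s(K)$, for which
\[
\big(\E\|\hat\phi-\phi\|^2\big)^{1/2}\ge c\,n^{-(1+s)/3},
\]
where $c>0$ depends only on $K$.
\end{theorem}

Together, the theorems show that the randomized complexity of computing $\phi$ to accuracy $\varepsilon$ on $\cD_s(K)$ is $\varepsilon^{-3/(1+s)}$, up to powers of $\log(1/\varepsilon)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use three estimates. In them, all functions are bounded by a constant depending only on $K$, and all cross-sections are nonnegative.
\begin{itemize}
\item \textit{EST I} (Corollary \ref{cor:circle} with $\delta=N^{-2}$). For data supported in $B_4$,
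\[
\big(\E_\xi\|\cT^\xi_w(\sigma,f)-\cT^\xi_w(\sigma',f')\|^2\big)^{1/2}
\lessapprox\|w\|_{C^1}\big(\|\sigma-\sigma'\|_{H^{-1}}+\|f-f'\|_{H^{-1}}+N^{-2}\big).
\]
By Jensen's inequality, the right side also bounds $\|\cT_w(\sigma,f)-\cT_w(\sigma',f')\|$.
\item \textit{EST II} (Lemma \ref{lem:data}). For a function $g$ on $\Omega$ and $j_0\le j\le J$,
\begin{gather*}
\|g-Q_jg\|_{H^{-1}}\lessapprox2^{-(1+s)j}(1+|g|_{s,J}),\\
\E\|g-\tilde g\|_{H^{-1}}^2\lesssim N^{-2-2s}|g|_{s,J}^2,\qquad \E|\tilde g|^2_{s,J}\lesssim|g|_{s,J}^2.
\end{gather*}
\item \textit{EST III} (Proposition \ref{prop:solver}). Computing $\cS_j^\xi$ takes $\lessapprox8^j$ operations, and
\[
\|\cS_j^\xi-\cT_w^\xi(Q_j\tilde\sigma,Q_j\tilde f)\|_{L^\infty(\Omega)}\lessapprox4^{-j}\|w\|_{C^2}.
\]
\end{itemize}
Since $\|Y_k\|_{C^2}\lesssim(1+d_k)^3$, all weights in \eqref{eq:si} satisfy $\|w\|_{C^2}\lessapprox1$. We consider only such weights. Also $|\Lambda|\lesssim J^2$ and $i_*\lesssim J$.

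\medskip\noindent\textit{Step 1: one transport step.} We claim that, for fixed $\sigma$ and $f$,
\begin{equation}\label{eq:one}
\big(\E\|\widehat\cT_w(\sigma,f)-\cT_w(\sigma,f)\|^2\big)^{1/2}\lessapprox N^{-1-s}\big(1+|\sigma|_{s,J}+|f|_{s,J}\big).
\end{equation}
Condition on the sample points, and put $A=1+|\tilde\sigma|_{s,J}+|\tilde f|_{s,J}$. The three estimates give
\begin{equation}\label{eq:level}
\E_\xi\|\cS_j^\xi-\cT_w^\xi(\tilde\sigma,\tilde f)\|^2\lessapprox4^{-(1+s)j}A^2,\qquad j_0\le j\le J.
\end{equation}
This also holds for $j=j_0-1$, because $2^{j_0}\lesssim J^2$ and $|\cT^\xi_w(\tilde\sigma,\tilde f)|\lessapprox1$. The conditional mean of \eqref{eq:ml} telescopes to $\E_\xi\cS_J^\xi$. By \eqref{eq:level}, its distance from $\cT_w(\tilde\sigma,\tilde f)$ is $\lessapprox N^{-1-s}A$. By independence, the conditional variance is at most
\[
\sum_{j=j_0}^J8^{j-J}\,\E_\xi\|\cS_j^\xi-\cS_{j-1}^\xi\|^2
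\lessapprox A^2\,8^{-J}\sum_{j=j_0}^J2^{(1-2s)j}\lessapprox N^{-2-2s}A^2,
\]
where we used $s\le1/2$. Now average over the sample points. \textit{EST II} bounds $\E A^2$, and \textit{EST I} and \textit{EST II} bound $\E\|\cT_w(\tilde\sigma,\tilde f)-\cT_w(\sigma,f)\|^2$. This proves \eqref{eq:one}.

\medskip\noindent\textit{Step 2: the iterates stay regular.} The operator $\cT_w$ commutes with translations of the data, and $\|g(\cdot+z)-g\|_{H^{-1}}\le|z|\,\|g\|_{L^2}$. Hence \textit{EST I} shows that $F=\cT_w(\sigma,f)$ satisfies $\|F(\cdot+z)-F\|\lessapprox|z|+N^{-2}$ for $|z|\le\sqrt3$. For $h=2^{-j}$ one has
\[
\|F-\Pi_jF\|^2\le h^{-3}\int_{[-h,h]^3}\|F(\cdot+z)-F\|^2\,dz.
\]
Therefore, for all bounded $\sigma$ and $f$ on $\Omega$,
\begin{equation}\label{eq:reg}
|\cT_w(\sigma,f)|_{s,J}\lessapprox1.
\end{equation}

For $m=(m_k)_{k\in\Lambda}$ define the exact iteration map by
\[
\Phi(m)_k=\fint_SY_k(u)\,\cA_u^{\sigma_T}\Big(\sigma_S\sum_{l\in\Lambda}\beta_lm_lY_l(u)+q(\cdot,u)\Big)du.
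\]
Then \eqref{eq:si} reads $m^{i+1}=\clip(\Phi(m^i)+Z^i)$, where $Z^i$ collects the errors $\widehat\cT-\cT$. Norms of vectors are $\ell^2$ sums over $k$. Put
\[
\alpha_i=\max_k\big(\E|m_k^i|_{s,J}^2\big)^{1/2},\qquad z_i=\big(\E\|Z^i\|^2\big)^{1/2}.
\]
Since $\Pi_jg$ is the best piecewise constant approximation of $g$, we have
\[
|\clip g|_{s,J}\le|g|_{s,J}\le N^s\|g\|,\qquad
|gg'|_{s,J}\le\|g\|_\infty|g'|_{s,J}+\|g'\|_\infty|g|_{s,J}.
\]
The clipping keeps all sources in \eqref{eq:si} bounded. Applying \eqref{eq:one} conditionally on $m^i$, and then \eqref{eq:reg}, we obtain
\[
z_i\lessapprox N^{-1-s}(1+\alpha_i),\qquad
\alpha_{i+1}\lessapprox1+N^sz_i\lessapprox1+N^{-1}\alpha_i,
\]
with constants independent of $i$. For large $J$ the coefficient $CJ^\gamma/N$ of $\alpha_i$ is at most $1/2$. Since $\alpha_0=0$, it follows that $\alpha_i\lessapprox1$ and $z_i\lessapprox N^{-1-s}$ for all $i$.

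\medskip\noindent\textit{Step 3: contraction.} Let $m_k^*=\fint_SY_k\psi\,du$. Then $m_0^*=\phi$ and $|m^*_k|\le\psi_{\max}$, so clipping does not increase the pointwise distance to $m^*$. For $l\notin\Lambda$ we have $|\beta_l|\le Ke^{-2J}\lesssim N^{-2}$. Bessel's inequality and \eqref{eq:contr} therefore give $\|\Phi(m^*)-m^*\|\lesssim N^{-2}$, as well as
\[
\|\Phi(m)-\Phi(m^*)\|_{\sigma_T}\le\lambda\|m-m^*\|_{\sigma_T},\qquad
\|\Phi(m)-\Phi(m^*)\|\lesssim\|m-m^*\|_{\sigma_T}.
\]
Thus $e_i=(\E\|m^i-m^*\|_{\sigma_T}^2)^{1/2}$ satisfies $e_0\lesssim1$ and $e_{i+1}\le\lambda e_i+C(z_i+N^{-2})$. Hence $e_{i_*}\lessapprox N^{-1-s}$. One more step gives the unweighted bound
\[
\big(\E\|m^{i_*+1}-m^*\|^2\big)^{1/2}\lesssim e_{i_*}+z_{i_*}+N^{-2}\lessapprox N^{-1-s}.
\]

\medskip\noindent\textit{Step 4: cost.} Each $m_k^i$ is a clipped sum of $\lessapprox1$ stored piecewise polynomials, so one evaluation costs $\lessapprox1$. Sampling the data and forming all the cell averages costs $\lessapprox N^3$. By \textit{EST III}, the sum \eqref{eq:ml} costs $\lessapprox\sum_j8^{J-j}8^j\lessapprox N^3$. It is formed $(i_*+1)|\Lambda|^2\lessapprox1$ times.
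\end{proof}

\section{Some important estimates}\label{sec:est}

\subsection{Stability with respect to the $H^{-1}$ norm of the data}

\begin{theorem}\label{thm:stab}
Let $\sigma,\sigma'\ge0$ and $f,f'$ be Borel functions that are bounded by $K$ and vanish outside $B_R$. Put $\psi=\cA_u^\sigma f$ and $\psi'=\cA_u^{\sigma'}f'$. Then, for $0<\delta\le1/4$,
\[
\|\psi-\psi'\|_{L^2(B_R;H^{-1/2}(S))}\le C(K,R)\,|\log\delta|^9\,\big(\|\sigma-\sigma'\|_{H^{-1}}+\|f-f'\|_{H^{-1}}+\delta\big).
\]
\end{theorem}

By duality, we must show that the velocity average of the product of $\psi$ and an adjoint flux has almost one derivative. The averaging argument of \cite{GLPS} provides half a derivative. The other half comes from the fact that $\psi$, viewed as a function on the space of lines, is almost a pointwise multiplier of $H^{1/2}$.

In this subsection constants may depend on $R$. We write $L=|\log\delta|$, $\jb{k}=(1+|k|^2)^{1/2}$ and $M(k)=\min(\jb k,\delta^{-1})$. We shall use the bounds
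\begin{equation}\label{eq:int}
\int_0^1\frac{dt}{\jb{\zeta-t\eta}}\lesssim\frac L{M(\eta,\zeta)},\qquad
\int_{|v|\le1}\frac{dv}{\jb{\nu+\eta\cdot v}}\lesssim\frac L{M(\nu,\eta)},
\end{equation}
where $\eta,\zeta,v\in\R^2$ and $\nu\in\R$. To check them, let $k=(\eta,\zeta)$ or $k=(\nu,\eta)$, respectively. If $|\zeta|$, respectively $|\nu|$, is at least $2|\eta|$, the integrand is $\lesssim1/\jb k$. Otherwise the integral is $\lesssim\log(2+|\eta|)/\jb\eta$. In both cases it is $\lesssim\log(2+|k|)/\jb k\lesssim L/M(k)$.

Write $x=(t,y)\in\R\times\R^2$. The point $\ell=(y,v)\in\R^4$ represents the line $t\mapsto(t,y+tv)$. For a function $V(t,y,v)$, which may be independent of $v$, and an interval $I$, put
\[
V^\sharp(t,\ell)=V(t,y+tv,v),\qquad X_IV=\int_IV^\sharp\,dt,\qquad
\|V\|_I^2=\int_I\!\int_{\R^2}\|V(t,y,\cdot)\|^2_{H^{1/2}(\R^2)}\,dy\,dt.
\]
On functions of $\ell$ we use the $L^2(\R^4)$ norm $\|\cdot\|_2$ and the truncated $H^{1/2}$ norm
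\[
\|F\|_\cH^2=\int_{\R^4}M(k)|\hat F(k)|^2\,dk.
\]
Let $\Delta_zF=F(\cdot+z)-F$. Since $1+\int_\delta^1\min(r^2|k|^2,1)\,r^{-2}dr\simeq M(k)$, Plancherel's theorem gives
\begin{equation}\label{eq:diff}
\|F\|_\cH^2\simeq\|F\|_2^2+\int_{\delta\le|z|\le1}\|\Delta_zF\|_2^2\,\frac{dz}{|z|^5}.
\end{equation}
For $|z|\ge\delta$ we have $|e^{ik\cdot z}-1|^2\le4|z|M(k)$, and therefore
\begin{equation}\label{eq:diff2}
\|\Delta_zF\|_2^2\lesssim|z|\,\|F\|_\cH^2.
\end{equation}

The first lemma is a form of the familiar transfer of regularity from velocity to space; compare \cite{Bouchut}.

\begin{lemma}\label{lem:xray}
If $I\subset[0,1]$, then $\|X_IV\|_\cH^2\lesssim L\|V\|_I^2$.
\end{lemma}

\begin{proof}
Taking Fourier transforms in $(y,v)$ gives $\widehat{X_IV}(\eta,\zeta)=\int_I\hat V(t,\eta,\zeta-t\eta)\,dt$. By the Cauchy--Schwarz inequality and \eqref{eq:int},
\[
M(\eta,\zeta)\,|\widehat{X_IV}(\eta,\zeta)|^2\lesssim L\int_I\jb{\zeta-t\eta}\,|\hat V(t,\eta,\zeta-t\eta)|^2dt.
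\]
Integrate in $\zeta$ and $\eta$.
\end{proof}

The second is an elementary trace inequality of the kind used in the theory of Sobolev multipliers \cite{MS}.

\begin{lemma}\label{lem:trace}
Suppose that $W\ge0$ has average at most $A/\max(\theta,\delta)$ on every ball in $\R^4$ of radius $\theta\le1$. Then $\int W|F|^2d\ell\lesssim AL\|F\|_\cH^2$.
\end{lemma}

\begin{proof}
Let $n=\lfloor\log_2(1/\delta)\rfloor$. Split $F=F_0+\dots+F_n+F_\infty$ according to the frequency regions $|k|\le1$, $2^{i-1}<|k|\le2^i$ for $1\le i\le n$, and $|k|>2^n$. For $i\le n$ we have $F_i=\varphi_i*F_i$, where $\varphi_i=2^{4i}\varphi(2^i\cdot)$ and $\varphi$ is a fixed even Schwartz function. Hence $|F_i|^2\lesssim|\varphi_i|*|F_i|^2$. Covering $\R^4$ by balls of radius $2^{-i}$ gives $|\varphi_i|*W\lesssim A2^i$. Therefore
\[
\int W|F_i|^2\,d\ell\lesssim A2^i\|F_i\|_2^2\lesssim A\|F_i\|_\cH^2.
\]
Since $W\le A/\delta$ almost everywhere, also $\int W|F_\infty|^2\,d\ell\lesssim A\|F_\infty\|_\cH^2$. Finally, $|F|^2\le(n+2)\sum_i|F_i|^2$, and the pieces are orthogonal in $\cH$.
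\end{proof}

Let $\kappa(v)=\min(\jb v,2)$, which is bounded and Lipschitz. The next lemma is where boundedness of the data is used in an essential way. An $L^\infty$ bound is unchanged when a thin tube is stretched to unit width, so Lemma \ref{lem:xray} can be applied at every scale.

\begin{lemma}\label{lem:max}
Let $g(t,y)$ be a Borel function with $|g|\lesssim1$, and let $I\subset[0,1]$. Put $G_{I,z}=\sup_{I'\subset I}|\Delta_z(\kappa X_{I'}g)|$, where the supremum is over intervals. Then
\[
\int_{\delta\le|z|\le1}\|G_{I,z}F\|_2^2\,\frac{dz}{|z|^5}\lesssim L^5|I|\,\|F\|_\cH^2.
\]
\end{lemma}

\begin{proof}
Fix $z$ with $\delta\le|z|\le1$, and write $D_I=\Delta_z(\kappa X_Ig)$. We first show that
\begin{equation}\label{eq:morrey}
\fint_{|\ell-\ell_0|<\theta}|D_I|^2\,d\ell\lesssim\frac{L|z||I|}{\max(\theta,\delta)},\qquad\ell_0=(y_0,v_0)\in\R^4,\quad0<\theta\le1.
\end{equation}
If $\theta\le|z|$, this follows from $|D_I|^2\lesssim|I|^2\le|I|$. Let $\theta>|z|$. Since $|D_I|\lesssim|\Delta_zX_Ig|+|z||I|$, it suffices to treat $\Delta_zX_Ig$. Set
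\[
V(t,y,v)=g(t,y_0+tv_0+\theta y)\,1_{|y|\le4}\,\varphi(v),
\]
where $\varphi$ is now a fixed smooth cutoff equal to $1$ for $|v|\le2$. Then $\|V\|_I^2\lesssim|I|$, and $X_Ig(\ell_0+\theta\ell)=X_IV(\ell)$ for $|\ell|\le2$. Also $\delta\le|z|/\theta\le1$. By \eqref{eq:diff2} and Lemma \ref{lem:xray},
\[
\fint_{|\ell-\ell_0|<\theta}|\Delta_zX_Ig|^2\,d\ell\lesssim\|\Delta_{z/\theta}X_IV\|_2^2\lesssim\frac{|z|}\theta L|I|.
\]
This proves \eqref{eq:morrey}. Lemma \ref{lem:trace} now gives
\begin{equation}\label{eq:DI}
\|D_IF\|_2^2\lesssim L^2|z||I|\,\|F\|_\cH^2.
\end{equation}

We pass to the supremum by the Rademacher--Menshov argument. Bisect $I$ for $n=\lceil\log_2(1/\delta)\rceil$ generations. Every interval $I'\subset I$ is the union of at most two intervals from each generation and two remainders of length at most $\delta|I|$. Since $D_I$ is additive in $I$,
\[
G_{I,z}^2\lesssim L\sum_{i=0}^n\ \sum_{I''\text{ in generation }i}|D_{I''}|^2+\delta^2|I|^2.
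\]
The lengths in each generation add up to $|I|$. Hence \eqref{eq:DI} gives $\|G_{I,z}F\|_2^2\lesssim L^4|z||I|\,\|F\|_\cH^2$. The integral in $z$ contributes one more factor $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
\textit{Step 1: duality.} We test $\psi-\psi'$ against a smooth function of unit norm in $L^2(B_R;H^{1/2}(S))$. By a smooth partition of unity on $S$ and a rotation, we may assume that it is supported in the directions $u=(1,v)/\kappa(v)$ with $|v|\le1$. By a dilation and a translation in $x$, which change only the constants, we may assume that the data and the test function vanish outside $(0,1)\times\{|y|<1\}$. Smooth multipliers and changes of variables are bounded on $H^{1/2}$. It therefore suffices to bound $\iint(\psi-\psi')U\,dx\,dv$ for $U(t,y,v)$ with these supports and with $\|U\|_{[0,1]}\le1$.

For $I=[t_-,t_+]$, define the following functions of $\ell$:
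\[
a_I=e^{-\kappa X_I\sigma},\quad a_I'=e^{-\kappa X_I\sigma'},\quad
b_I=\int_I\kappa f^\sharp(r)\,a_{[r,t_+]}\,dr,\quad
c_I=\int_Ia'_{[t_-,r]}\,U^\sharp(r)\,dr.
\]
They depend only on $I\cap[0,1]$. For $|v|\le1$ we have $\psi^\sharp(t)=b_{(-\infty,t]}$, and we use this formula to define $\psi^\sharp$ for all $v$. The adjoint flux is $\chi(t)=c_{[t,\infty)}$, which vanishes for $|v|>1$. For $|v|\le1$,
\[
(\partial_t+\kappa\sigma'^\sharp)(\psi-\psi')^\sharp=\kappa(f-f')^\sharp-\kappa(\sigma-\sigma')^\sharp\psi^\sharp,\qquad
(-\partial_t+\kappa\sigma'^\sharp)\chi=U^\sharp.
\]
Let $\vartheta(t)$ be a smooth cutoff equal to $1$ on $[0,1]$, and put $\Theta_1=\vartheta\chi$ and $\Theta_2=\vartheta\psi^\sharp\chi$. Integration by parts along each line gives
\begin{equation}\label{eq:dual}
\iint(\psi-\psi')U\,dx\,dv=\int(f-f')\rho_1\,dx-\int(\sigma-\sigma')\rho_2\,dx,
\end{equation}
where $\rho_i(t,y)=\int_{|v|\le1}\kappa(v)\Theta_i(t,y-tv,v)\,dv$.

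\medskip\noindent\textit{Step 2: multiplier bounds.} Let $I\subset[0,1]$. From now on, $G_{I,z}$ is the sum of the functions in Lemma \ref{lem:max} for $g=\sigma,\sigma',f$. Each $\mathfrak a\in\{a_I-1,\,a_I'-1,\,b_I\}$ satisfies
\[
|\mathfrak a|\lesssim|I|,\qquad|\Delta_z\mathfrak a|\lesssim G_{I,z}.
\]
This is immediate for the exponentials. For $b_I$, write
\[
\Delta_zb_I=\int_I\Delta_z(\kappa f^\sharp)(r)\,a_{[r,t_+]}\,dr+\int_I(\kappa f^\sharp)(r,\cdot+z)\,\Delta_za_{[r,t_+]}\,dr,
\]
and integrate the first term by parts in $r$, using $|\partial_ra_{[r,t_+]}|\lesssim1$. Since $\Delta_z(\mathfrak aF)=\mathfrak a(\cdot+z)\Delta_zF+F\Delta_z\mathfrak a$, formula \eqref{eq:diff} and Lemma \ref{lem:max} give
\begin{equation}\label{eq:mult}
\|\mathfrak aF\|_\cH\lesssim L^{5/2}|I|^{1/2}\|F\|_\cH.
\end{equation}

Next, $|c_I|\le X_I|U|$. The same splitting and integration by parts give
\[
|\Delta_zc_I|\lesssim|\Delta_zX_IU|+\int_I|\Delta_zX_{[r,t_+]}U|\,dr+G_{I,z}\,X_I|U|.
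\]
The characterization of $H^{1/2}(\R^2)$ by differences shows that $\||U|\|_I\lesssim\|U\|_I$. Hence \eqref{eq:diff} and Lemmas \ref{lem:xray} and \ref{lem:max} yield
\begin{equation}\label{eq:c}
\|c_I\|_\cH\lesssim L^3\|U\|_I.
\end{equation}

\medskip\noindent\textit{Step 3: regularity along the lines.} By \eqref{eq:mult}, multiplication by $\psi^\sharp(t)$ has norm $\lesssim L^{5/2}$ on $\cH$. By \eqref{eq:c}, $\|\chi(t)\|_\cH\lesssim L^3$. The increments over $I$ are
\[
\psi^\sharp(t_+)-\psi^\sharp(t_-)=b_I+(a_I-1)\psi^\sharp(t_-),\qquad
\chi(t_-)-\chi(t_+)=c_I+(a_I'-1)\chi(t_+).
\]
Consequently, for $\Theta\in\{\Theta_1,\Theta_2\}$ and $0<r\le1$,
\[
\|\Theta(t)\|_\cH\lesssim L^8,\qquad
\|\Theta(t+r)-\Theta(t)\|_\cH\lesssim L^8\big(\|U\|_{[t,t+r]}+r^{1/2}\big).
\]
Since $\Theta$ has bounded support in $t$ and $\int\|U\|^2_{[t,t+r]}\,dt\le r$, we get
\begin{equation}\label{eq:incr}
\int\|\Theta(t+r)-\Theta(t)\|_\cH^2\,dt\lesssim L^{16}r.
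\end{equation}
The functions $\psi^\sharp$ and $\partial_t\psi^\sharp$ are bounded, so the equation for $\chi$ also gives $\|\Theta\|_{H^1(\R;L^2)}\lesssim1$. As $M\le\delta^{-1}$, the left side of \eqref{eq:incr} is therefore also $\lesssim r^2/\delta$. We use this bound for $r\le\delta$, and \eqref{eq:incr} for $r>\delta$. The result is
\begin{equation}\label{eq:half}
\|\Theta\|^2_{H^{1/2}(\R;\cH)}\simeq\int\|\Theta\|_\cH^2\,dt+\int_0^1\!\!\int\|\Theta(t+r)-\Theta(t)\|_\cH^2\,dt\,\frac{dr}{r^2}\lesssim L^{17}.
\end{equation}

\medskip\noindent\textit{Step 4: averaging.} Let $\rho$ be the average associated with $\Theta$, and let $\hat\Theta(\tau,\eta,v)$ be the Fourier transform in $(t,y)$. Then
\[
\hat\rho(\nu,\eta)=\int_{|v|\le1}\kappa(v)\hat\Theta(\tau,\eta,v)\,dv,\qquad\tau=\nu+\eta\cdot v.
\]
For $|v|\le1$ we have $M(\nu,\eta)\lesssim\jb\tau+M(\eta)$. The Cauchy--Schwarz inequality and \eqref{eq:int} give
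\[
M(\nu,\eta)^2|\hat\rho(\nu,\eta)|^2\lesssim L\int_{|v|\le1}\jb\tau\big(\jb\tau+M(\eta)\big)|\hat\Theta(\tau,\eta,v)|^2\,dv.
\]
Integrate in $(\nu,\eta)$. Using $M(\eta)\le M(\eta,\zeta)$ and \eqref{eq:half}, we find
\[
\|M\hat\rho\|_{L^2}^2\lesssim L\big(\|\Theta\|^2_{H^1(\R;L^2)}+\|\Theta\|^2_{H^{1/2}(\R;\cH)}\big)\lesssim L^{18}.
\]
Since $1/M(k)\le1/\jb k+\delta$, every $g\in L^2(\R^3)$ satisfies
\[
\Big|\int g\rho\,dx\Big|\lesssim L^9\big(\|g\|_{H^{-1}}+\delta\|g\|_{L^2}\big).
\]
Apply this to both terms of \eqref{eq:dual}.
\end{proof}

The norm $H^{-1/2}(S)$ controls the mean square of an average over a random great circle. This gives \textit{EST I}.

\begin{corollary}\label{cor:circle}
Under the assumptions of Theorem \ref{thm:stab} with $R=4$,
\[
\big(\E_\xi\|\cT^\xi_w(\sigma,f)-\cT^\xi_w(\sigma',f')\|^2\big)^{1/2}
\lesssim L^9\|w\|_{C^1}\big(\|\sigma-\sigma'\|_{H^{-1}}+\|f-f'\|_{H^{-1}}+\delta\big).
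\]
\end{corollary}

\begin{proof}
By the Funk--Hecke formula, the average of a spherical harmonic $Y$ of degree $d$ over $S\cap\xi^\perp$ is $\mathrm P_d(0)Y(\xi)$, where $\mathrm P_d$ is the Legendre polynomial. The value $\mathrm P_d(0)$ is zero for odd $d$, and $|\mathrm P_d(0)|=2^{-d}\binom d{d/2}\lesssim(1+d)^{-1/2}$ for even $d$. Thus every bounded Borel function $F$ on $S$ satisfies
\[
\E_\xi\Big|\fint_{S\cap\xi^\perp}F\,du\Big|^2\lesssim\|F\|_{H^{-1/2}(S)}^2.
\]
Take $F=w\,(\psi-\psi')(x,\cdot)$ and integrate over $\Omega$. Multiplication by $w$ has norm $\lesssim\|w\|_{C^1}$ on $H^{-1/2}(S)$, so Theorem \ref{thm:stab} applies.
\end{proof}

Taking $(\sigma',f')$ to be a translate of $(\sigma,f)$ shows that $\cT^\xi_w(\sigma,f)$ has almost one spatial derivative in mean square, for arbitrary bounded data. In this sense a single random circle is already free of rays.

\subsection{Sampling and smoothing of the data}

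\begin{lemma}\label{lem:data}
The three inequalities of \textit{EST II} hold for every Borel function $g$ on $\Omega$ with $|g|\lesssim1$.
\end{lemma}

\begin{proof}
Let $h=2^{-j}$ and $A=1+|g|_{s,J}$. The Poincar\'e inequality on each cube and duality give
\begin{equation}\label{eq:poinc}
\|g-\Pi_jg\|_{H^{-1}}\lesssim h\|g-\Pi_jg\|\le h^{1+s}|g|_{s,J}.
\end{equation}
Write $\Pi_jg=\sum_{i=0}^jg_i$, with $g_0=\Pi_0g$ and $g_i=\Pi_ig-\Pi_{i-1}g$. Then $\|g_i\|\lesssim2^{-is}A$. Since $g_i$ is constant on the cubes of side $2^{-i}$, we have $\|\Delta_zg_i\|_{L^2(\R^3)}^2\lesssim2^i|z|\,\|g_i\|^2$ for $z\in\R^3$. On the support of $k_h$ we have $|z|\lesssim ph$. For such $z$, and because $s\le1/2$,
\[
\|\Delta_z\Pi_jg\|_{L^2(\R^3)}\lesssim p^{1/2}A\sum_{i=0}^j2^{(i-j)/2-is}\lessapprox h^sA.
\]
The kernel $k_h$ is even, so $\Pi_jg-Q_jg=\frac12\int k_h(z)\,\Delta_{-z}\Delta_z\Pi_jg\,dz$. The operator $\Delta_{-z}$ has norm at most $|z|$ from $L^2$ to $H^{-1}$. Hence $\|\Pi_jg-Q_jg\|_{H^{-1}}\lessapprox h^{1+s}A$. With \eqref{eq:poinc}, this proves the first inequality.

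Next, $\tilde g-\Pi_Jg=\sum_D\epsilon_D1_D$, where $D$ runs over the cubes of side $1/N$. The $\epsilon_D$ are independent and centered, and
\[
\E\|\tilde g-\Pi_Jg\|^2=N^{-3}\sum_D\E\epsilon_D^2=\|g-\Pi_Jg\|^2\le N^{-2s}|g|_{s,J}^2.
\]
The embedding $L^{6/5}(\R^3)\subset H^{-1}$ gives $\|1_D\|_{H^{-1}}^2\lesssim N^{-5}$. By independence, $\E\|\tilde g-\Pi_Jg\|_{H^{-1}}^2\lesssim N^{-2-2s}|g|^2_{s,J}$. Together with \eqref{eq:poinc} for $j=J$, this is the second inequality. The third follows from $|\tilde g|_{s,J}\le|g|_{s,J}+N^s\|\tilde g-\Pi_Jg\|$.
\end{proof}

\subsection{The plane solver}\label{sec:solver}

\begin{proposition}\label{prop:solver}
Let $J$ be large, $j_0\le j\le J$ and $h=2^{-j}$. Let $\sigma=Q_j\tilde\sigma\ge0$ and $f=Q_j\tilde f$, where $|\tilde\sigma|,|\tilde f|\lesssim1$ and the cell averages $\Pi_j\tilde\sigma$, $\Pi_j\tilde f$ are given. For every $\xi\in S$, one can compute in $\lessapprox h^{-3}$ operations and evaluations of $w$ a piecewise polynomial $\cS_j^\xi$, of the form described in Section \ref{sec:model}, such that
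\[
\|\cS_j^\xi-\cT_w^\xi(\sigma,f)\|_{L^\infty(\Omega)}\lesssim h^2\|w\|_{C^2}.
\]
\end{proposition}

\begin{proof}
We may assume that $\|w\|_{C^2}\le1$. All interpolation below uses $p$ Chebyshev nodes per panel and per variable. The Lebesgue constant in one variable is at most $p$.

Call a function $F$ of one real variable \emph{$r$-regular} if
\[
\cN_r(F):=\sum_{i=0}^p\frac{r^i}{i!}|F^{(i)}|\lesssim1
\]
at every point, uniformly in all parameters. Interpolation of such a function on panels of length at most $r/2$ has error $\lesssim2^{-p}$. Leibniz's rule gives $\cN_r(FG)\le\cN_r(F)\cN_r(G)$, and hence $\cN_r(e^F)\le e^{\cN_r(F)}$. By \eqref{eq:spline}, the functions $\theta\mapsto\sigma(x+\theta e)$ and $\theta\mapsto f(x+\theta e)$ are $h$-regular for $|e|\le2$. By \eqref{eq:A}, the flux $\psi=\cA_u^\sigma f$ is then $h$-regular in every spatial direction.

\medskip\noindent\textit{Step 1: reduction to one plane.} Split the circle $S\cap\xi^\perp$ into four equal arcs, and treat them separately. In a suitable orthonormal frame $(e_1,e_2,\xi)$, chosen measurably in $\xi$, an arc consists of the directions $u(v)=(e_1+ve_2)/\kappa$ with $v\in[-1,1]$ and $\kappa=\sqrt{1+v^2}$. Its contribution is
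\[
\rho(x)=\int_{-1}^1\omega(v)\psi(x,v)\,dv,\qquad\omega(v)=\frac{w(u(v))}{2\pi\kappa^2}.
\]
Replace $\omega$ by its piecewise linear interpolant with spacing $h/64$. This changes $\rho$ by $O(h^2)$, and we keep the names $\omega$ and $\rho$.

The function $\rho$ is $h$-regular in every direction. Write $x=te_1+ye_2+y'\xi$. The contribution of the arc to $\cS_j^\xi$ is the tensor interpolant of $\rho$ on the dyadic cubes of side $h/2$. We obtain its nodal values by interpolating in $y'\in[-2,2]$, on panels of length $h/2$. This involves $O(p/h)$ planes $y'=\text{const}$. The two interpolations amplify errors by at most $p^4$ and add $O(p^32^{-p})$. It suffices to prove the following for one plane:

\smallskip
\emph{After $\lessapprox h^{-2}$ operations, $\rho(t,y)$ can be evaluated at any point with $|t|,|y|\le4$ in $\lessapprox1$ operations, with error at most $p^{-4}4^{-J}$.}
\smallskip

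\medskip\noindent\textit{Step 2: ray segments.} For $I=[t_-,t_+]\subset[-4,4]$, we now label a segment by its end point, and define
\begin{align*}
a_I(y,v)&=\exp\Big(-\kappa\int_I\sigma\big(t,y-(t_+-t)v\big)\,dt\Big),\\
b_I(y,v)&=\kappa\int_If\big(t,y-(t_+-t)v\big)\,a_{[t,t_+]}(y,v)\,dt.
\end{align*}
Then
\begin{equation}\label{eq:prop}
\psi(t_+,y,v)=a_I(y,v)\,\psi(t_-,y-|I|v,v)+b_I(y,v).
\end{equation}
For $|y|\ge12$ we have $a_I=1$ and $b_I=\psi=0$. These exact values are used whenever such an argument occurs.

Bisect $[-4,4]$ repeatedly, down to leaves of length $h/2$. An interval of this tree has \emph{height} $n$ if its length is $2^nh/2$, so $0\le n\le j+4$. The $y$-panels divide $[-12,12]$ into pieces of length $h/2$. The $v$-panels of a tree interval $I$ divide $[-1,1]$ into pieces of length $h/(8|I|)\le1/4$. At each height there are $O(h^{-2})$ triples consisting of an interval, a $y$-panel and a $v$-panel.

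The function $\kappa$ is $\frac12$-regular on $[-1,1]$, by Cauchy's estimates. Hence $a_I$ and $b_I$ are $h$-regular in $y$ and $r_I$-regular in $v$, where $r_I=\min(\frac12,\frac h{4|I|})$. For fixed $v$, the function $v'\mapsto\psi(t_-,y-|I|v',v)$ is also $r_I$-regular.

\medskip\noindent\textit{Step 3: upward pass.} The integrands defining $a_I$ and $b_I$ are $h$-regular in $t$. For any interval with $|I|\le h/2$, nested interpolatory quadrature therefore computes $a_I(y,v)$ and $b_I(y,v)$ in $\lessapprox1$ operations, with error $\lesssim p2^{-p}$. We use this on the leaves. If $I$ has left child $I'$ and right child $I''$, then
\begin{align*}
a_I(y,v)&=a_{I''}(y,v)\,a_{I'}(y-|I''|v,v),\\
b_I(y,v)&=b_{I''}(y,v)+a_{I''}(y,v)\,b_{I'}(y-|I''|v,v).
\end{align*}
We store the tensor interpolants of $a_I$ and $b_I$ on the panels of $I$. Their nodal values are computed by these formulas from the stored interpolants of the children. Let $\epsilon_n$ be the largest uniform error at height $n$. Then $\epsilon_0\lesssim p^32^{-p}$, and
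\begin{equation}\label{eq:up}
\epsilon_{n+1}\le Cp^2(\epsilon_n+2^{-p})\qquad\text{as long as }\epsilon_n\le1.
\end{equation}

\medskip\noindent\textit{Step 4: downward pass.} For a tree interval $I$ with left end point $t_I$, define the moments of the incoming flux by
\[
\mu_I[\pi](y)=\int_{-1}^1\pi(v)\,\omega(v)\,\psi(t_I,y,v)\,dv.
\]
They are $h$-regular in $y$ when $|\pi|\le1$. If $I$ has height $n$, let $\mathcal B_I$ consist of the Chebyshev polynomials of degree at most $(n+1)p$, rescaled to one $v$-panel of $I$ and extended by zero. We store the interpolant in $y$ of $\mu_I[\pi]$ for every $\pi\in\mathcal B_I$. At the root all moments vanish.

Recall that the Chebyshev coefficients of a polynomial are at most twice its supremum norm. The left child $I'$ of $I$ has the same left end point as $I$, so $\mu_{I'}[\pi]=\mu_I[\pi]$. Each $\pi\in\mathcal B_{I'}$ is a combination of $O(Jp)$ elements of $\mathcal B_I$ with bounded coefficients. This gives the moments of the left child.

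Now let $I'=[t_I,t]$ be the left child of $I$ or, if $I$ is a leaf, any initial subinterval of $I$. Let $v_i$ and $E_i$ be the nodes and the piecewise Lagrange basis on the $v$-panels of $I'$; if $I$ is a leaf, use those of $I$. For fixed $y$ and $v$, interpolate the $r_{I'}$-regular function
\[
v'\mapsto a_{I'}(y,v')\,\psi(t_I,y-|I'|v',v)+b_{I'}(y,v'),
\]
and evaluate the interpolant at $v'=v$. The last argument of $\psi$ is not interpolated. By \eqref{eq:prop}, we obtain for $|\pi|\le1$
\begin{multline}\label{eq:down}
\int_{-1}^1\pi\omega\,\psi(t,y,v)\,dv\\
=\sum_i\Big(a_{I'}(y,v_i)\,\mu_I[\pi E_i](y-|I'|v_i)+b_{I'}(y,v_i)\int_{-1}^1\pi E_i\,\omega\,dv\Big)+O(2^{-p}).
\end{multline}

If $I''$ is the right child and $\pi\in\mathcal B_{I''}$, the left side is $\mu_{I''}[\pi](y)$, and only $p$ terms of the sum are nonzero. Each $\pi E_i$ is bounded by $p$, is supported on two panels of $I$, and has degree at most $np+p$ there. It is therefore a combination of $O(Jp)$ elements of $\mathcal B_I$ with coefficients $O(p)$. So \eqref{eq:down} gives each nodal value for $I''$ from stored data in $\lessapprox1$ operations. The integrals $\int\pi E_i\,\omega\,dv$ are the same for all intervals of a given height. They are computed exactly in $\lessapprox h^{-1}$ operations, because $\omega$ is piecewise linear.

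Let $\epsilon'_n$ be the largest uniform error of the stored moments at height $n$, and let $\epsilon=\max_n\epsilon_n$. As long as these errors are at most $1$,
\begin{equation}\label{eq:downerr}
\epsilon'_{n-1}\le Cp^5(\epsilon'_n+\epsilon+2^{-p}).
\end{equation}
Finally, if $t$ lies in the leaf $I$, then \eqref{eq:down} with $\pi=1$ gives $\rho(t,y)$ in $\lessapprox1$ operations. Here $a_{I'}$ and $b_{I'}$ are computed by the quadrature of Step 3, and the error is at most $Cp^5(\epsilon'_0+2^{-p})$.

\medskip\noindent\textit{Step 5: conclusion.} Each pass visits at most $J+5$ heights and spends $\lessapprox1$ operations per triple. The total cost is $\lessapprox h^{-2}$. By induction from \eqref{eq:up} and \eqref{eq:downerr}, all errors are at most
\[
(Cp^5)^{2J+12}\,2^{-p}=2^{-J^2+O(J\log J)}.
\]
For large $J$ this is less than $p^{-4}4^{-J}$. This also justifies the assumption that the errors stay below $1$.
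\end{proof}

\section{Discussion}\label{sec:disc}

The density of the three-dimensional RTE can be computed to the accuracy that $N^3$ samples of the data allow, at the cost of a polylogarithmic number of sweeps on an $N^3$ mesh. No smoothness of the medium or of the angular flux is needed. This answers the question raised in \cite{LTY1,LTY2}, whether the ray effect can be overcome without additional cost, in the affirmative and up to logarithms. The method that achieves it samples circles and is therefore different from ROM. For piecewise smooth media the whole density field costs $\varepsilon^{-2}$, up to logarithms, which is what standard Monte Carlo simulation pays for a single functional.

The result is asymptotic. The order $p=J^2$ was chosen to keep the error analysis of the plane solver short, and it makes $\gamma$ and $J_0$ large. We have not implemented the method. Corollary \ref{cor:circle} does not depend on the plane solver, and it would be interesting to combine it with a low order solver such as that of \cite{FSM}. The constants depend on the optical thickness through $K$, so the diffusion limit is not covered. Rough inflow data, such as collimated beams, and pointwise error bounds also remain open.

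\appendix
\section{Proof of the lower bound}\label{app:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We use Bakhvalov's method of averaging over inputs; see \cite{Novak}. Let $h=2^{-j}$, where $j$ is the least integer with $8^j\ge2n$. Take
\[
q=h^s\sum_D\epsilon_D1_D,
\]
where $D$ runs over the dyadic cubes of side $h$ and the $\epsilon_D$ are independent and uniform on $\{0,1\}$. Every such source is admissible. Indeed, $\|q-\Pi_iq\|\le h^s\le2^{-is}$ for $i<j$, and $q=\Pi_iq$ for $i\ge j$.

Let $\phi_D$ be the density produced by the source $1_D$. All terms of the Neumann series are nonnegative. Keeping the first one gives $\phi_D\ge e^{-K}h/4$ on the concentric cube of side $h/2$. Hence $\|\phi_D\|^2\gtrsim h^5$.

Condition on the internal randomness of the algorithm and on the values it has observed. The output is then fixed. At least $h^{-3}/2$ cubes have not been queried, and their coefficients are still independent and uniform. Since $\phi=h^s\sum_D\epsilon_D\phi_D$, the conditional mean square error is at least the conditional variance of $\phi$, which equals
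\[
\frac{h^{2s}}4\sum_{D\text{ not queried}}\|\phi_D\|^2\gtrsim h^{2+2s}\gtrsim n^{-2(1+s)/3}.
\]
The mean square error, averaged over $q$, therefore obeys this lower bound. So does the mean square error for at least one $q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asadzadeh} M. Asadzadeh, \emph{$L_2$-error estimates for the discrete ordinates method for three-dimensional neutron transport}, Transport Theory Statist. Phys., 17 (1988), pp. 1--24.

\bibitem{Bouchut} F. Bouchut, \emph{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl., 81 (2002), pp. 1135--1159.

\bibitem{Brady} M. L. Brady, \emph{A fast discrete approximation algorithm for the Radon transform}, SIAM J. Comput., 27 (1998), pp. 107--119.

\bibitem{CFKK} T. Camminady, M. Frank, K. K\"upper, and J. Kusch, \emph{Ray effect mitigation for the discrete ordinates method through quadrature rotation}, J. Comput. Phys., 382 (2019), pp. 105--123.

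\bibitem{CDY} E. Cand\`es, L. Demanet, and L. Ying, \emph{A fast butterfly algorithm for the computation of Fourier integral operators}, Multiscale Model. Simul., 7 (2009), pp. 1727--1750.

\bibitem{FAY} Y. Fan, J. An, and L. Ying, \emph{Fast algorithms for integral formulations of steady-state radiative transfer equation}, J. Comput. Phys., 380 (2019), pp. 191--211.

\bibitem{FSM} R. Freeman, A. Sannikov, and A. Margel, \emph{Holographic radiance cascades for 2D global illumination}, arXiv:2505.02041, 2025.

\bibitem{FLT} J. Fu, L. Li, and M. Tang, \emph{Random source iteration method: mitigating the ray effect in the discrete ordinates method}, arXiv:2502.15454, 2025.

\bibitem{Giles} M. B. Giles, \emph{Multilevel Monte Carlo path simulation}, Oper. Res., 56 (2008), pp. 607--617.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal., 76 (1988), pp. 110--125.

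\bibitem{GD} W. A. G\"otz and H. J. Druckm\"uller, \emph{A fast digital Radon transform---an efficient means for evaluating the Hough transform}, Pattern Recognition, 29 (1996), pp. 711--718.

\bibitem{GS} K. Grella and C. Schwab, \emph{Sparse discrete ordinates method in radiative transfer}, Comput. Methods Appl. Math., 11 (2011), pp. 305--326.

\bibitem{Heinrich} S. Heinrich, \emph{Monte Carlo complexity of global solution of integral equations}, J. Complexity, 14 (1998), pp. 151--175.

\bibitem{JP} C. Johnson and J. Pitk\"aranta, \emph{Convergence of a fully discrete scheme for two-dimensional neutron transport}, SIAM J. Numer. Anal., 20 (1983), pp. 951--966.

\bibitem{Lathrop68} K. D. Lathrop, \emph{Ray effects in discrete ordinates equations}, Nucl. Sci. Eng., 32 (1968), pp. 357--369.

\bibitem{Lathrop71} K. D. Lathrop, \emph{Remedies for ray effects}, Nucl. Sci. Eng., 45 (1971), pp. 255--268.

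\bibitem{LTY1} L. Li, M. Tang, and Y. Yang, \emph{Random ordinate method for mitigating the ray effect in radiative transport equation simulations}, arXiv:2407.12527, 2024.

\bibitem{LTY2} L. Li, M. Tang, and Y. Yang, \emph{Convergence analysis of the random ordinate method for mitigating the ray effect}, arXiv:2510.04540, 2025.

\bibitem{MS} V. G. Maz'ya and T. O. Shaposhnikova, \emph{Theory of Sobolev Multipliers}, Springer, 2009.

\bibitem{Novak} E. Novak, \emph{Deterministic and Stochastic Error Bounds in Numerical Analysis}, Lecture Notes in Math. 1349, Springer, 1988.

\bibitem{OS} C. M. J. Osborne and A. Sannikov, \emph{Radiance cascades: a novel high-resolution formal solution for multidimensional non-LTE radiative transfer}, arXiv:2408.14425, 2024.

\bibitem{RZZ} K. Ren, R. Zhang, and Y. Zhong, \emph{A fast algorithm for radiative transport in isotropic media}, J. Comput. Phys., 399 (2019), 108958.

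\bibitem{Tencer} J. Tencer, \emph{Ray effect mitigation through reference frame rotation}, J. Heat Transfer, 138 (2016), 112701.

\bibitem{WHS} G. Widmer, R. Hiptmair, and C. Schwab, \emph{Sparse adaptive finite elements for radiative transfer}, J. Comput. Phys., 227 (2008), pp. 6071--6105.

\end{thebibliography}
\end{document}
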